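\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Sharp Higgs resonance of a harmonically trapped Bose gas\\ in a three-dimensional optical lattice under global modulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Higgs amplitude mode of a harmonically trapped superfluid in a cubic optical lattice, driven by a modulation of the hopping or the interaction that acts on the whole cloud. Previous work concluded that the trap washes out the resonance unless only the center is modulated. We show that the resonance is recovered by raising the central filling above the commensurate value. The Higgs gap has a single minimum as a function of the chemical potential, and the trap binds the mode to the shell on which this minimum is attained. Going beyond the local density approximation and including damping at lowest order, we obtain the response in closed form. It is a ladder of Lorentzians, each with the bulk width $\Gamma$, whose spacing $\Omega$ is proportional to the potential gradient. When $\Gamma$ and $\Omega$ are small compared with the gap, the leading peak is narrower than $5.5\Gamma$ for any $\Omega/\Gamma$. Its width tends to $\Gamma$ for $\Omega\gg\Gamma$ and to $3.39\Gamma$ for $\Omega\ll\Gamma$. Near the tip of the Mott lobe the expansion is controlled for the untruncated Bose-Hubbard model, and the bound levels live slightly longer than the uniform Higgs mode.
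\end{abstract}

\maketitle

\section{Introduction}

When a continuous symmetry is broken in a system with particle-hole symmetry, the modulus of the order parameter supports a gapped collective excitation, the Higgs mode \cite{Pekker}. Bosons in an optical lattice realize this situation near the Mott transition at integer filling \cite{Altman,Huber}. The mode has been probed by Bragg scattering \cite{Bissbort} and by modulating the lattice depth \cite{Endres}. The modulation experiment, performed in two dimensions, found the onset of absorption at the predicted gap but no resonance peak. Quantum Monte Carlo studies traced this to damping and to the trap, and proposed modulating only the center of the cloud \cite{Pollet,Liu}. A long-lived Higgs-like excitation has recently been seen in small uniform transmon arrays, where no trap is present \cite{Miao}.

In three dimensions the decay into Nambu--Goldstone (NG) modes is weaker \cite{Altman,Affleck,Nagao16,Caleffi}. Huber {\it et al.} averaged the undamped response over a trap in the local density approximation (LDA) and found a peak at the gap \cite{Huber}. Nagao, Takahashi, and Danshita added quantum and thermal fluctuations \cite{NTD}. They obtained a sharp peak in the uniform system. For a trapped cloud with unit central filling, however, a global modulation gave a response as wide as the gap. A peak survived only if the modulation was confined to about half the Thomas--Fermi radius.

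Less is known beyond the LDA. Endres {\it et al.} computed the discrete modes of a two-dimensional cloud with unit central filling numerically. They attached line shapes to these modes in a heuristic model and pointed out the lack of an analytical theory that includes both the trap and the decay \cite{Endres}. Higgs bound states have also been predicted at an engineered barrier in the hopping \cite{Nakayama,Danshita}.

In this work we give such an analytical theory for a three-dimensional cloud whose center is overfilled. We find that neither a local drive nor a flat trap is needed for a sharp resonance. The ordinary harmonic trap binds the Higgs mode to a shell of nearly commensurate filling, and a global modulation excites the bound levels. Our main result is the susceptibility (\ref{eq:main}), in which every level has the width of the bulk mode. The mechanism is analogous to spin-wave resonance at a parabolic minimum of the internal field \cite{Portis}. Here the minimum is supplied by the dependence of the gap on the chemical potential.

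The derivation is an asymptotic expansion in the trap gradient and in the fluctuations, the latter to the same order as in Ref.~\cite{NTD}. It is not a mathematical theorem about the many-body Hamiltonian, and Sec.~\ref{sec:damp} states the assumptions made about the damping. All numbers below are evaluations of closed formulas.

Sections \ref{sec:model} and \ref{sec:pert} define the model and the perturbations. Section \ref{sec:methods} reduces the dynamics to one equation for the Higgs envelope, which is solved in Sec.~\ref{sec:lra}. Section \ref{sec:results} analyzes the line shape, and Sec.~\ref{sec:concl} concludes. We use units in which $\hbar$, $k_{\rm B}$, and the lattice spacing are one.

\section{Bose-Hubbard model}\label{sec:model}

We consider the Hamiltonian
\begin{align}
{\cal H}&=K+O-\sum_i\mu(r_i)(n_i-n_0),\nonumber\\
K&=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm H.c.}),\quad
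O=\frac U2\sum_i(n_i-n_0)^2,\nonumber
\end{align}
on the cubic lattice, with coordination number $z=6$ and each bond counted once. Here $n_0$ is a positive integer, and $\mu(r)=\mu_c-V(r)$ with $V(r)=\kappa r^2/2$. We define
\begin{align}
\epsilon=(\sqrt{n_0+1}-\sqrt{n_0})^2,\quad w=\frac{\epsilon U}{zJ},\quad E_0=\frac{zJ}{2\epsilon},
\end{align}
so that $0<\epsilon<0.172$. The mean-field tip of the Mott lobe is at $w=1$, and $w=u/u_c$ in the notation of Ref.~\cite{NTD}. We work on the superfluid side, in the range $1/2\le w<1$. The weak-trap limit means $\kappa\to0$ at fixed $\mu_c$.

\section{External perturbations}\label{sec:pert}

A global modulation of $J$ or $U$ adds $\delta(t)X$ to ${\cal H}$, with $X=K$ or $O$. The absorbed power is proportional to $\omega S_{XX}(\omega)$, where
\begin{align}
S_{XX}&=-{\rm Im}\,\chi_{XX}\nonumber\\
&=\pi\sum_{m,m'}(P_m-P_{m'})|X_{m'm}|^2\delta(\omega-E_{m'}+E_m)\nonumber
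\end{align}
and $P_m$ is the thermal weight of the eigenstate with energy $E_m$.

Let ${\cal V}=\sum_iV(r_i)n_i$. Since $K+O+{\cal V}$ is conserved, $K$ and $-(O+{\cal V})$ have equal matrix elements between states of different energy. Without a trap the two spectra are therefore identical at $\omega\ne0$, as noted in Ref.~\cite{Liu}. With a trap, set $\|X\|^2=\int_I\omega S_{XX}\,d\omega$ for any interval $I$ of positive frequencies. The triangle inequality and the $f$-sum rule for ${\cal V}$ give the exact bound
\begin{align}
\big(\|K\|-\|O\|\big)^2\le\frac{\pi J}{2}\sum_{\langle ij\rangle}(V_i-V_j)^2\langle a_i^\dagger a_j+{\rm H.c.}\rangle .
\label{eq:fsum}
\end{align}
For a cloud of radius $R_{\rm TF}$ the right-hand side is $O(R_{\rm TF})$. The resonance found below has $\|O\|^2$ of order $R_{\rm TF}^{5/2}$. Both modulations thus produce the same resonance, and we compute $\chi\equiv\chi_{OO}$ and $S\equiv S_{OO}$.

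\section{Methods}\label{sec:methods}

\subsection{Canonical form of the pseudospin-one model}

As in Refs.~\cite{Altman,Huber,NTD}, we keep the three local states $|n_0\rangle$ and $|n_0\pm1\rangle$. We parametrize the state of a site by the variables used for spin mixing in spinor condensates \cite{Zhang},
\begin{align}
\sqrt{1-p}\,|n_0\rangle+\sum_\pm\sqrt{\frac{p\pm\nu}{2}}\,e^{i(\phi/2\pm\theta)}|n_0\pm1\rangle .
\end{align}
The filling is $n_0+\nu$, and $\langle O\rangle=U\sum_ip_i/2$. With $\psi=\langle a\rangle=Re^{i\vartheta}$, the Lagrangian is
\begin{align}
L&=-\sum_i\Big[\frac{p_i\dot\phi_i}{2}+\nu_i\dot\theta_i+\frac U2p_i\,\delta(t)\Big]-E,\nonumber\\
E&=\sum_ie_i+J\sum_{\langle ij\rangle}|\psi_i-\psi_j|^2,\label{eq:L}\\
e&=\frac U2p-\mu\nu-zJR^2,\nonumber\\
R^2&=(1-p)\Big(Ap+\frac\nu2+Bs\cos\phi\Big).\nonumber
\end{align}
Here $s=\sqrt{p^2-\nu^2}$, and
\begin{align}
A=n_0+\frac12=\frac{1+\epsilon^2}{4\epsilon},\quad B=\sqrt{n_0(n_0+1)}=\frac{1-\epsilon^2}{4\epsilon}.\nonumber
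\end{align}
The energy contains $\theta$ only through differences between sites, so the NG mode stays gapless. Subscripts $p,\nu,\phi$ on $e$ and $R$ denote partial derivatives.

\subsection{Mean-field ground state and the Higgs gap}

The uniform ground state has $\phi=0$ and $e_p=e_\nu=0$. We put $\nu/p=2\tau/(1+\tau^2)$ with $-1<\tau<1$. The condition $e_p=0$ is then linear in $p$,
\begin{align}
w+p\,\frac{(1+\epsilon\tau)^2}{1+\tau^2}=(1-p)\frac{1-\epsilon^2\tau^2}{1-\tau^2},\nonumber
\end{align}
and $e_\nu=0$ gives $\mu=zJ(1-p)(B\nu/s-1/2)$. With $Q=(1+\epsilon\tau)^2+w(1+\tau^2)$, the solution is
\begin{align}
1-p=\frac{(1-\tau^2)Q}{2(1+\epsilon\tau)(1-\epsilon\tau^3)},\quad
\mu=\frac{E_0(\tau-\epsilon)Q}{2(1-\epsilon\tau^3)}.\label{eq:gs}
\end{align}
The filling equals $n_0$ at $\tau=0$ and $n_0\pm1$ at $\tau=\pm1$. For $n_0=1$ this range reaches the edge of the cloud. For $n_0>1$ our results describe the part of the cloud that it covers.

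In a uniform oscillation $\nu$ is conserved and $(\phi,p)$ form a single oscillator. Its frequency is the Higgs gap, $\Delta^2=4e_{pp}e_{\phi\phi}$. Appendix \ref{app:gap} evaluates it as
\begin{align}
\Delta^2&=E_0^2(1-\epsilon^2)f_1f_2,\label{eq:gap}\\
f_1&=1+\frac{w(1+\tau^2)}{(1+\epsilon\tau)^2},\qquad f_2=\frac{N}{(1-\epsilon\tau^3)^2},\nonumber\\
N&=(1-w)(1+2\epsilon\tau^3+3\epsilon^2\tau^4)\nonumber\\
&\quad+(w-\epsilon^2)\tau^2(3+2\epsilon\tau+\epsilon^2\tau^4).\nonumber
\end{align}
The same appendix proves that, for every $n_0$ and $1/2\le w<1$, the function $\Delta(\mu)$ has exactly one stationary point $\mu_*$. It is a nondegenerate minimum,
\begin{align}
\Delta^2(\mu)=\Delta_*^2+\alpha^2(\mu-\mu_*)^2+\cdots,\qquad\alpha>0,\label{eq:min}
\end{align}
and it lies at $0<\tau_*<\epsilon$, that is, at a filling above $n_0$. A cloud whose center is exactly commensurate therefore does not contain the minimum.

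\subsection{Fluctuations in a slowly varying potential}

We now take $\mu_c>\mu_*$. The minimum is then attained on a sphere of radius $r_*$, where the potential gradient is
\begin{align}
F=\kappa r_*=2(\mu_c-\mu_*)/r_* .
\end{align}
We set $x=r-r_*$ and expand in $F$ with the counting
\begin{align}
x\sim F^{-1/2},\quad\nabla\sim F^{1/2},\quad\omega^2-\Delta_*^2\sim F,\label{eq:count}
\end{align}
which the solution will confirm. Near the shell the static state follows Eq.~(\ref{eq:gs}) at the local $\mu(r)$, up to terms $O(F^2)$.

Let tildes denote deviations from this state. To linear order,
\begin{align}
\tilde R=R_p\tilde p+R_\nu\tilde\nu,\quad\vartheta=\theta+g\phi,\quad g=\frac{\tau+\epsilon}{2(1+\epsilon\tau)}.\nonumber
\end{align}
The quadratic part of the bond energy is $J(\tilde R_i-\tilde R_j)^2+JR_iR_j(\vartheta_i-\vartheta_j)^2$, apart from a term proportional to $\nabla^2R=O(F^2)$. With the stiffness $\rho=2JR^2$, Eq.~(\ref{eq:L}) yields
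\begin{align}
\partial_t\tilde\nu&=-\nabla\cdot(\rho\nabla\vartheta),\label{eq:e1}\\
\partial_t\tilde p&=2e_{\phi\phi}\phi+2g\,\partial_t\tilde\nu,\label{eq:e2}\\
\partial_t\phi&=-2e_{pp}\tilde p-2e_{p\nu}\tilde\nu+4JR_p\nabla^2\tilde R-U\delta,\label{eq:e3}\\
\partial_t\theta&=-e_{p\nu}\tilde p-e_{\nu\nu}\tilde\nu+2JR_\nu\nabla^2\tilde R.\label{eq:e4}
\end{align}

Take all quantities proportional to $e^{-i\omega t}$. Equation (\ref{eq:e1}) makes $\tilde\nu$ smaller than $\tilde p$ by a factor $F$. Near resonance the drive $\delta$ is smaller by the same factor. At leading order, Eqs.~(\ref{eq:e3}) and (\ref{eq:e4}) then give $\partial_t\vartheta=-h\tilde p$ with $h=e_{p\nu}+2ge_{pp}$. Inserting this in Eq.~(\ref{eq:e1}), we find
\begin{align}
\tilde\nu=-\rho h\,\nabla^2\tilde p/\omega^2 .\nonumber
\end{align}
We differentiate Eq.~(\ref{eq:e2}) in time, substitute Eq.~(\ref{eq:e3}) and this expression, and put $\omega^2=4e_{pp}e_{\phi\phi}$ in the terms that are already $O(F)$. The result is
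\begin{align}
&\big[\Delta^2(\mu(r))-c^2\nabla^2-\omega^2\big]\tilde p=-2Ue_{\phi\phi}\,\delta,\label{eq:env0}\\
&c^2=8Je_{\phi\phi}R_p^2+\rho h^2/e_{pp}>0.\label{eq:c}
\end{align}
In a uniform system this gives the susceptibility per site $2\Delta W/(\omega^2-\Delta^2)$, with weight $W=U^2e_{\phi\phi}/(2\Delta)$.

The elimination of $\tilde\nu$ omits NG waves of frequency $\Delta_*$. Their wave number stays finite as $F\to0$. An envelope that is smooth on the scale $F^{-1/2}$ excites them only beyond all orders in $F$.

\subsection{Damping}\label{sec:damp}

At lowest order in the fluctuations, the cubic part of $E$ gives the uniform Higgs mode the full width
\begin{align}
\Gamma=\pi\coth\frac{\Delta}{4T}\int\!\frac{d^3k}{(2\pi)^3}|{\cal M}_{\bf k}|^2\delta(\Delta-2{\cal E}_{\bf k})+\Gamma_{\rm L}.\label{eq:Gam}
\end{align}
Here ${\cal E}_{\bf k}$ is the NG dispersion, ${\cal M}_{\bf k}$ is the amplitude for decay into an NG pair, and $\Gamma_{\rm L}$ is the thermal Landau term. These are the processes evaluated in Refs.~\cite{Altman,Nagao16,NTD}. From now on $\Gamma$ denotes the value at $\mu_*$, and $T\lesssim\Delta_*$.

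In the trap we need the self-energy between two envelopes $f$ and $f'$,
\begin{align}
\Sigma_{ff'}(\omega)=\sum_{ij}f_if'_j\int_0^\infty dt\,e^{i\omega t}\,\Sigma_{ij}(t).\nonumber
\end{align}
For short times the emitted quasiparticles see a uniform medium, and the envelopes fix their total momentum to zero within $O(F^{1/2})$. The pair part of the kernel is then proportional to $\int d^3k\,|{\cal M}_{\bf k}|^2e^{-2i{\cal E}_{\bf k}t}$. It decays as $t^{-3/2}$ and oscillates at the van Hove frequencies of the pair continuum. The Landau part has a threshold at $\omega=\Delta$. Its squared vertex vanishes linearly with the NG momentum, because $E$ depends only on phase differences, so this threshold gives only a $t^{-3}$ tail.

The time integral therefore converges on a scale independent of $F$. During that time the quasiparticles travel a distance much shorter than $F^{-1/2}$. Hence
\begin{align}
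\Sigma_{ff'}=\Sigma_{\rm unif}(\Delta_*,\mu_*)\sum_if_if'_i\,\big[1+O(F^{1/2})\big].\label{eq:local}
\end{align}

This step involves two assumptions. First, $\Delta_*$ must not coincide with a van Hove frequency. Second, we neglect pairs that recombine after crossing the cloud. The two quasiparticles follow time-reversed trajectories and can recombine only if these form a periodic orbit, and we assume that such orbits have zero measure. This amounts to treating the NG modes as a continuum, as is also done in Refs.~\cite{Endres,NTD}.

By Eq.~(\ref{eq:local}), damping replaces $\omega^2$ in Eq.~(\ref{eq:env0}) by $\omega^2+i\Delta_*\Gamma$. The real self-energy terms add a small smooth function of $\mu$ to the gap. A nondegenerate minimum survives such a change, and we absorb the shift in $\Delta_*$ and $\mu_*$.

\section{Linear response analysis}\label{sec:lra}

\subsection{Higgs levels bound to the shell}

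The drive is isotropic, so $\tilde p$ depends only on $x$. Combining Eqs.~(\ref{eq:min}) and (\ref{eq:env0}) with the damping, we obtain
\begin{align}
\big[-c^2\partial_x^2+\alpha^2F^2x^2+\Delta_*^2-\omega^2-i\Delta_*\Gamma\big]\tilde p=-\frac{4\Delta_*W}{U}\delta,\label{eq:env}
\end{align}
with all coefficients taken at $\mu_*$. The first omitted terms come from the curvature of the shell, the cubic term of $\Delta^2(\mu(r))$, and the variation of the coefficients. In the operator they are $O(F^{3/2})$ and odd in $x$, so they shift the levels only at $O(F^2)$.

Equation (\ref{eq:env}) is a driven harmonic oscillator. We define
\begin{align}
\ell=\sqrt{\frac{c}{\alpha F}},\qquad\Omega=\frac{2\alpha cF}{\Delta_*}.\label{eq:scales}
\end{align}
The eigenfunctions are Hermite functions $\varphi_m(x)$ of width $\ell$, in agreement with Eq.~(\ref{eq:count}). A uniform drive couples only to $m=2n$, with
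\begin{align}
\omega_n^2&=\Delta_*^2+2\Delta_*\Omega\,(n+\tfrac14),\label{eq:levels}\\
\Big(\int\varphi_{2n}\,dx\Big)^2&=2\sqrt\pi\,\ell\,C_n,\qquad C_n=\frac{(2n)!}{4^n(n!)^2}.\nonumber
\end{align}
The second line follows from the Fourier self-duality of $\varphi_m$ and from $\varphi_{2n}(0)^2=C_n/(\sqrt\pi\ell)$.

\subsection{Response function}

The induced change of $\langle O\rangle$ is $(U/2){\cal A}\int\tilde p\,dx$, where ${\cal A}=4\pi r_*^2$. Expanding $\tilde p$ in the eigenfunctions gives
\begin{align}
\chi(\omega)&=-\frac{2\sqrt\pi{\cal A}\ell W}{\Omega}\sum_{n=0}^\infty\frac{C_n}{n+\frac14+\zeta},\label{eq:sum}\\
\zeta&=\frac{\Delta_*^2-\omega^2-i\Delta_*\Gamma}{2\Delta_*\Omega}\simeq\frac{\Delta_*-\omega-i\Gamma/2}{\Omega}.\nonumber
\end{align}
Since $\sum_nC_n\xi^n=(1-\xi)^{-1/2}$, the sum equals the beta integral $\int_0^1\xi^{\zeta-3/4}(1-\xi)^{-1/2}d\xi$, continued analytically in $\zeta$. We arrive at
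\begin{align}
\chi(\omega)=-\frac{2\pi{\cal A}\ell W}{\Omega}\,G(\zeta),\quad
G(\zeta)=\frac{\Gamma_{\rm E}(\zeta+\frac14)}{\Gamma_{\rm E}(\zeta+\frac34)},\label{eq:main}
\end{align}
where $\Gamma_{\rm E}$ is Euler's gamma function.

The rest of the cloud is off resonance, because $\mu_*$ is the only minimum of the gap. It adds a smooth background proportional to its volume. This background and the terms omitted from Eq.~(\ref{eq:env}) are of relative order $[(\Omega+\Gamma)/\Delta_*]^{1/2}$. Thus Eq.~(\ref{eq:main}) describes the spectrum near $\Delta_*$ for any ratio $\Omega/\Gamma$, provided that
\begin{align}
\Omega,\Gamma\ll\Delta_*,\qquad\alpha^2(\mu_c-\mu_*)^2\gg\Delta_*(\Omega+\Gamma).\label{eq:valid}
\end{align}
The second condition says that the resonant layer is thin compared with $r_*$.

\section{Results}\label{sec:results}

\subsection{Line shape under global modulations}

According to Eq.~(\ref{eq:sum}), the spectrum is a sum of Lorentzians centered at $\Delta_*+(n+\frac14)\Omega$. Each has the bulk width $\Gamma$, and their weights decrease as $1,\frac12,\frac38,\ldots$. For $\Omega\gg\Gamma$ the leading peak is
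\begin{align}
S(\omega)\simeq N_{\rm eff}\frac{W\,\Gamma/2}{(\omega-\omega_0)^2+\Gamma^2/4},\quad N_{\rm eff}=2\sqrt\pi{\cal A}\ell .\label{eq:lor}
\end{align}
This is the response of a uniform system of $N_{\rm eff}$ sites, shifted by $\Omega/4$. The trap contributes nothing to its width. The shift can be removed with the first two lines, since $\Delta_*^2=(5\omega_0^2-\omega_1^2)/4$.

For $\Omega\ll\Gamma$ we use $G(\zeta)\simeq\zeta^{-1/2}$ and find
\begin{align}
S(\omega)\simeq\frac{\pi{\cal A}W\sqrt{2\Delta_*}}{\alpha F}\,{\rm Im}\,\frac{1}{\sqrt{\Delta_*-\omega-i\Gamma/2}}.\label{eq:lda}
\end{align}
The constant $c$ has dropped out, and this is the LDA result. It is a broadened inverse-square-root edge. Its maximum lies at $\Delta_*+\Gamma/(2\sqrt3)$, and its height relative to the background grows as $(\Delta_*/\Gamma)^{1/2}$. Its full width at half maximum (FWHM) is $3.39\Gamma$, as computed below. In an anisotropic trap the same expression holds with ${\cal A}/F$ replaced by $\oint d{\cal A}/F$.

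The peak also stays narrow between these limits. Appendix \ref{app:width} proves that the leading peak of Eq.~(\ref{eq:main}) satisfies
\begin{align}
{\rm FWHM}<5.5\,\Gamma\qquad\text{for all }\Omega/\Gamma .\label{eq:bound}
\end{align}
Its width is therefore set by the intrinsic damping, whatever the range of local gaps in the cloud.

\subsection{Dependence on the central filling}

To see why unit central filling gives a different answer, we compare three cases in the LDA,
\begin{align}
S(\omega)={\rm Im}\int d^3r\,\frac{W}{\Delta(\mu(r))-\omega-i\Gamma/2}.\nonumber
\end{align}
Let $D=\Delta_{\min}-\omega-i\Gamma/2$, where $\Delta_{\min}$ is the smallest gap in the cloud. A smooth additional weight, such as the density factor used in Ref.~\cite{NTD}, does not affect the singularity at $D=0$.

If $\mu_c<\mu_*$, the gap rises as $r^2$ from the center, and the singular part of the integral is proportional to $-D^{1/2}$. This gives an onset and no peak on the scale $\Gamma$. If $\mu_c=\mu_*$, the gap rises as $r^4$, and the integral is proportional to $D^{-1/4}$. If $\mu_c>\mu_*$, it is proportional to $D^{-1/2}$, as in Eq.~(\ref{eq:lda}).

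Writing $\omega-\Delta_{\min}=-(\Gamma/2)\cot\beta$ with $0<\beta<\pi$, we have
\begin{align}
{\rm Im}\,D^{-q}\propto(\sin\beta)^q\sin q\beta ,\nonumber
\end{align}
which is largest at $\beta=\pi/(1+q)$. The half-maximum points are $2(\omega-\Delta_{\min})/\Gamma=-0.742$ and $6.03$ for $q=1/2$. For $q=1/4$ they are $-0.54$ and $56$.

Table \ref{tab} collects the results. The cloud studied in Ref.~\cite{NTD} belongs to the first row and lies very close to the second. Its broad response is consistent with this classification.

\begin{table}
\caption{Spectrum near threshold under a global modulation, for small $\Gamma/\Delta_*$. The first three rows refer to traps weak enough for the LDA to hold.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Trap center & $S(\omega)\propto$ & FWHM\\
\hline
$\mu_c<\mu_*$ & $-{\rm Im}\,D^{1/2}$ & no peak\\
$\mu_c=\mu_*$ & ${\rm Im}\,D^{-1/4}$ & $28\Gamma$\\
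$\mu_c>\mu_*$, $\Omega\ll\Gamma$ & ${\rm Im}\,D^{-1/2}$ & $3.39\Gamma$\\
$\mu_c>\mu_*$, $\Omega\gg\Gamma$ & ${\rm Im}\,(D+\Omega/4)^{-1}$ & $\Gamma$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Vicinity of the critical point}

In the pseudospin-one model the fluctuation expansion has only a formal small parameter. Near the tip of the lobe it has a true one, and the truncation is unnecessary. The low-energy theory of the full Bose-Hubbard model is \cite{Fisher,Sachdev}
\begin{align}
{\cal L}=|(\partial_t-i\bar\mu)\Psi|^2-c^2|\nabla\Psi|^2+m_0^2|\Psi|^2-\lambda c^3|\Psi|^4,\label{eq:O2}
\end{align}
where $\bar\mu=\mu(r)-\mu_*$. Gauge invariance fixes the way in which $\bar\mu$ enters, and both modulations couple to $|\Psi|^2$.

Appendix \ref{app:tip} gives $\Delta^2=2m_0^2+6\bar\mu^2$, and $\omega^2=\Delta_*^2+c^2k^2$ at $\bar\mu=0$. The envelope therefore obeys Eq.~(\ref{eq:env}) with $\alpha=\sqrt6$ and with $c$ equal to the sound velocity. The two scales of the spectrum are
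\begin{align}
\Omega=\frac{2\sqrt6\,cF}{\Delta_*},\qquad\Gamma=\frac{\lambda\Delta_*}{16\pi}\coth\frac{\Delta_*}{4T}.\label{eq:tip}
\end{align}
In three spatial dimensions $\lambda$ is marginally irrelevant \cite{Affleck,Sachdev}. At the scale of the gap it tends to $4\pi^2/[5\ln(\Lambda/\Delta_*)]$, where $\Lambda$ is a microscopic energy. Regions with $|\bar\mu|\gg\Delta_*$ absorb only through the weak two-phonon tail, which is proportional to $\omega^4$ \cite{Podolsky}.

Thus, under the assumptions of Sec.~\ref{sec:damp}, the spectrum given by Eq.~(\ref{eq:main}) becomes asymptotically exact as $\Delta_*/\Lambda\to0$ and $cF/\Delta_*^2\to0$. In this limit the relative width of the peak vanishes, although the whole cloud is modulated.

At $T=0$ we can also find the first effect of the trap on the lifetime. To first order in $\Omega/\Delta_*$, the imaginary part of $\omega_n^2$ is minus the average of the uniform quantity $\omega\Gamma(k,\bar\mu)$ over the bound state. In that state $c^2k^2$ and $\bar\mu^2$ are both $O(\Delta_*\Omega)$. Three kinds of correction could enter.

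(i) There is no term in $k^2$, because Lorentz invariance makes $\omega\Gamma$ independent of $k$ at $\bar\mu=0$.

(ii) There is no term in $\bar\mu^2$, as Appendix \ref{app:tip} shows by direct calculation.

(iii) Terms containing $\nabla\bar\mu$ must be scalars and even in $\bar\mu$. They are therefore $O(F^2)$.

To leading order in $\lambda$, the width of level $n$ is consequently
\begin{align}
\Gamma_n=\Gamma\,\frac{\Delta_*}{\omega_n}\big[1+O(\Omega^2/\Delta_*^2)\big].\label{eq:narrow}
\end{align}
Since $\omega_n>\Delta_*$, the bound levels are slightly narrower than the Higgs resonance of the uniform commensurate system.

\subsection{Parameters for experiments}

We take the parameters of Ref.~\cite{NTD}, $n_0=1$ and $zJ/U=0.25$, so that $w=0.686$. Equations (\ref{eq:gs}), (\ref{eq:gap}), and (\ref{eq:c}) give $\tau_*=0.0104$ and the mean-field values
\begin{align}
\Delta_*&=0.522U,&\mu_*&=-0.099U,\nonumber\\
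\alpha&=2.28,&c&=0.207U,\nonumber
\end{align}
and hence $\Omega=1.81F$. Unit filling occurs at $\mu=-0.105U$, and the filling on the shell is $1.003$. The gap on the shell differs from the commensurate gap by less than $0.1\%$.

As an example, choose $\mu_c-\mu_*=0.25U$, which corresponds to a central filling of $1.15$, and $r_*=10$. Then $R_{\rm TF}=19$, $\ell=1.35$, $\Omega=0.090U$, and $N_{\rm eff}\simeq6\times10^3$. This is nearly three times the number of sites addressed by the partial modulation of Ref.~\cite{NTD} in the same trap.

These numbers are only a guide, because the conditions (\ref{eq:valid}) are then met with little margin. At $T=0$, Eq.~(\ref{eq:tip}) reads $\Gamma/\Delta_*=\Delta_*^2/(32\pi\rho c)$. The unrenormalized mean-field parameters give $0.29$ for this ratio as $w\to1$, and the flow of $\lambda$ reduces it only logarithmically. Resolving the ladder therefore calls for a tight trap and a lattice depth close to the transition.

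\section{Conclusions}\label{sec:concl}

We have shown that a harmonic trap need not destroy the Higgs resonance of a three-dimensional lattice superfluid under a global modulation. The outcome depends on whether the cloud contains the minimum of the Higgs gap, which lies just above integer filling. If it does, the mode is bound to a shell and the response is given by Eq.~(\ref{eq:main}). The leading peak is then at most a fixed multiple of the bulk width, and it has the bulk width itself once the levels are resolved. Near the critical point its relative width tends to zero.

We have not determined the size of higher-order corrections at present experimental parameters, where $\Gamma/\Delta_*$ is only moderately small. A quantum Monte Carlo calculation or an experiment that scans the central filling through $\mu_*$ would test the sequence in Table \ref{tab}.

\appendix

\section{Minimum of the Higgs gap}\label{app:gap}

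At $\phi=0$, Eq.~(\ref{eq:L}) gives
\begin{align}
e_{\phi\phi}&=zJB(1-p)s,\nonumber\\
e_{pp}&=2zJ(A+Bp/s)+zJB(1-p)\nu^2/s^3.\nonumber
\end{align}
We insert $s/p=(1-\tau^2)/(1+\tau^2)$ and Eq.~(\ref{eq:gs}) in $\Delta^2=4e_{pp}e_{\phi\phi}$. This yields Eq.~(\ref{eq:gap}) with
\begin{align}
N&=(1-\tau^2)(1-\epsilon^2\tau^2)\big[1-\epsilon^2\tau^2-w(1-\tau^2)\big]\nonumber\\
&\quad+(1-\epsilon^2)\tau^2Q,\nonumber
\end{align}
whose expansion is the polynomial quoted there. At $\tau=0$ we recover the known commensurate gap \cite{Huber}.

Primes now denote derivatives with respect to $\tau$. We first check that $\mu'>0$. From Eq.~(\ref{eq:gs}),
\begin{align}
\frac{2(1-\epsilon\tau^3)^2}{E_0}\mu'&=Q(1+2\epsilon\tau^3-3\epsilon^2\tau^2)\nonumber\\
&\quad+(\tau-\epsilon)Q'(1-\epsilon\tau^3).\nonumber
\end{align}
For $w\ge1/2$ the first term exceeds $1.18\times0.56>0.66$. Since $Q'=2\epsilon+2(w+\epsilon^2)\tau$, the second term can be negative only for $-2\epsilon<\tau<\epsilon$. There its modulus is below $15\epsilon^2(1+8\epsilon^4)<0.45$. Thus $\mu'>0$, and it suffices to study $f_1f_2$ as a function of $\tau$.

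Differentiation gives
\begin{align}
f_1'&=\frac{2w(\tau-\epsilon)}{(1+\epsilon\tau)^3},\qquad f_2'=\frac{6\tau(1+\epsilon\tau)Z}{(1-\epsilon\tau^3)^3},\nonumber\\
Z&=(w-\epsilon^2)(1+2\epsilon\tau^3)+(1-w)\epsilon\tau(2+\epsilon\tau^3).\nonumber
\end{align}
On $[-1,1]$ we have $Z\ge(w-\epsilon^2)(1-2\epsilon)-2\epsilon(1-w)>0$. Hence $f_2'$ has the sign of $\tau$, and $f_2\ge1-w>0$. It follows that $(f_1f_2)'$ is negative for $\tau\le0$ and positive for $\tau\ge\epsilon$.

On $0<\tau<\epsilon$ the ratio $f_2'/\tau$ is positive and increasing, so $f_2''\ge f_2'/\epsilon$. On this interval we also have $f_1\ge1$, $|f_1'|\le2\epsilon$, and $f_1''>0$. Therefore
\begin{align}
(f_1f_2)''\ge(\epsilon^{-1}-4\epsilon)f_2'+f_1''f_2>0 .\nonumber
\end{align}
There is exactly one stationary point. It lies in $(0,\epsilon)$ and is a nondegenerate minimum.

\section{Bound on the width of the leading peak}\label{app:width}

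Put $y=(\omega-\Delta_*)/\Omega$ and $\eta=\Gamma/(2\Omega)$. The spectrum is proportional to
\begin{align}
\Phi(y)={\rm Im}\,G(-y-i\eta)=\frac1{\sqrt\pi}\sum_n\frac{C_n\eta}{(y-n-\frac14)^2+\eta^2}.\nonumber
\end{align}
We construct $y_-<\frac14<y_+$ such that $\Phi(y_\pm)\le\Phi(\frac14)/2$ and $y_+-y_-<11\eta$. The peak enclosed by these points then obeys Eq.~(\ref{eq:bound}).

Suppose first that $\eta\le1/4$, and take $y_\pm=\frac14\pm2\eta$. We have $\sqrt\pi\eta\,\Phi(\frac14)\ge1$. Using $C_n\le1/2$ for $n\ge1$,
\begin{align}
\sqrt\pi\eta\,\Phi(y_\pm)\le\frac15+\frac{\eta^2}{2}\sum_{n\ge1}\frac1{(n-\frac12)^2}=\frac15+\frac{\pi^2\eta^2}{4}<\frac12 .\nonumber
\end{align}

Now let $\eta>1/4$, and write $b=\tanh\pi\eta$. The reflection formula and the beta integral give
\begin{align}
G(\zeta)&=G(-\zeta)\cot\pi(\zeta+\tfrac14),\label{eq:refl}\\
G(\zeta)&=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-\zeta t}\,dt}{\sqrt{2\sinh(t/2)}}\quad({\rm Re}\,\zeta>0).\label{eq:int}
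\end{align}

{\it Height.} By Eq.~(\ref{eq:refl}), $\Phi(\frac14)=b^{-1}{\rm Re}\,G(\frac14+i\eta)$. The standard moduli of $\Gamma_{\rm E}(\frac12+i\eta)$ and $\Gamma_{\rm E}(1+i\eta)$ give $|G(\frac14+i\eta)|^2=b/\eta$. The product formula gives
\begin{align}
-\arg G(\tfrac14+i\eta)=\sum_{j\ge0}\big[\Theta(j+\tfrac12)-\Theta(j+1)\big],\nonumber
\end{align}
where $\Theta(u)=\arctan(\eta/u)$. This function is decreasing and convex, so each term lies between $0$ and $[\Theta(j)-\Theta(j+1)]/2$. The sum is thus between $0$ and $\pi/4$, and
\begin{align}
\Phi(\tfrac14)\ge(2b\eta)^{-1/2}.\nonumber
\end{align}

{\it Left point.} For $y<0$, use $2\sinh(t/2)\ge t$ and $\sin\eta t\le\eta t$ in Eq.~(\ref{eq:int}). This gives $\Phi(y)\le\eta/(2|y|^{3/2})$. Hence $y_-=-2^{1/3}\eta$ satisfies $\Phi(y_-)\le\Phi(\frac14)/2$.

{\it Right point.} At $y=n+\frac34$, Eqs.~(\ref{eq:refl}) and (\ref{eq:int}) give
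\begin{align}
\Phi(y)=b\,{\rm Re}\,G(y+i\eta)\le b/\sqrt y .\nonumber
\end{align}
This is at most $\Phi(\frac14)/2$ once $y\ge8b^3\eta$. We can therefore choose $y_+\le8b^3\eta+1$.

It remains to bound $8b^3+1/\eta$. On the intervals $[0.25,0.4]$, $[0.4,0.6]$, and $[0.6,\infty)$ it is below $4.92+4$, $6.97+2.5$, and $8+1.67$, respectively. Thus $y_+-y_-<(9.7+1.26)\eta<11\eta$.

\section{Decay rate at finite chemical potential}\label{app:tip}

We set $c=1$ and take $\bar\mu$ constant in Eq.~(\ref{eq:O2}). Scattering amplitudes in this theory have been studied in Ref.~\cite{Hui}. Here we need only the decay of the gapped mode at rest.

Write $\Psi=(v+\sigma_1+i\sigma_2)/\sqrt2$, with $M^2\equiv2\lambda v^2=2(m_0^2+\bar\mu^2)$. The linearized equations are
\begin{align}
(k^2+M^2-\omega^2)\sigma_1&=2i\bar\mu\omega\sigma_2,\nonumber\\
(k^2-\omega^2)\sigma_2&=-2i\bar\mu\omega\sigma_1 .\nonumber
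\end{align}
The gap is $\Delta^2=M^2+4\bar\mu^2=2m_0^2+6\bar\mu^2$. Each decay product has $\omega=\Delta/2$ and $k^2=Y+\Delta^2/4$, where $Y$ is the positive root of $Y(Y+M^2)=\bar\mu^2\Delta^2$.

The residues of the $\sigma_1$ propagator fix the normalized amplitudes. For the Higgs mode (H) and for the NG mode (N) they are
\begin{align}
\sigma_{1{\rm H}}^2&=\frac1{2\Delta},&\sigma_{2{\rm H}}&=\frac{2i\bar\mu}{\Delta}\sigma_{1{\rm H}},\nonumber\\
\sigma_{1{\rm N}}^2&=\frac{Y}{\Delta(\Delta^2+2Y)},&\sigma_{2{\rm N}}&=-\frac{i\bar\mu\Delta}{Y}\sigma_{1{\rm N}}.\nonumber
\end{align}
The NG group velocity is $v_g=2k(M^2+2Y)/[\Delta(\Delta^2+2Y)]$. The cubic interaction $\lambda v\sigma_1(\sigma_1^2+\sigma_2^2)$ gives
\begin{align}
{\cal M}&=2\lambda v\,\sigma_{1{\rm H}}\sigma_{1{\rm N}}^2\Big(3-\frac{\bar\mu^2\Delta^2}{Y^2}-\frac{4\bar\mu^2}{Y}\Big)\nonumber\\
&=2\lambda v\,\sigma_{1{\rm H}}\sigma_{1{\rm N}}^2\Big(2-\frac{\Delta^2}{Y}\Big).\nonumber
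\end{align}
At $T=0$, Eq.~(\ref{eq:Gam}) becomes $k^2|{\cal M}|^2/(4\pi v_g)$, so that
\begin{align}
\Delta\,\Gamma(\bar\mu)=\frac{\lambda M^2k\,(\Delta^2-2Y)^2}{8\pi\Delta(\Delta^2+2Y)(M^2+2Y)}.\label{eq:Gmu}
\end{align}
At $\bar\mu=0$ this gives the width in Eq.~(\ref{eq:tip}).

For small $\bar\mu$ we have $Y\simeq\bar\mu^2$. In units of $\bar\mu^2/\Delta_*^2$, the relative changes of $M^2$, $k$, and $(\Delta^2-2Y)^2$ in the numerator are $2$, $5$, and $8$. Those of $\Delta$, $\Delta^2+2Y$, and $M^2+2Y$ in the denominator are $3$, $8$, and $4$. The two sums cancel. Hence $\Delta\,\Gamma(\bar\mu)$ is constant up to $O(\bar\mu^4)$, as used in Eq.~(\ref{eq:narrow}).

\end{document}
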